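\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mand}{\mathbb{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Bif}{Bif}

\begin{document}

\begin{flushleft}
{\Large\textbf{Robust failure of hyperbolicity in networks of coupled quadratic maps}}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent The equi-M set of a Complex Quadratic Network (CQN) plays the role of the Mandelbrot set for coupled quadratic maps. R\u{a}dulescu, Kaslik and Fikl found that it gives an incomplete account of the attractors of two coupled nodes. They asked whether density of hyperbolicity can be disproved for two nodes and for larger networks.

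We disprove it for every number $m\ge2$ of nodes, on open sets of real coupling matrices. For $m\ge 3$, we find an open set of matrices whose equi-M set contains \emph{no hyperbolic parameter at all} and lies entirely in the interior of the bifurcation locus. For $m=2$, we find open sets of matrices for which the hyperbolic parameters of the equi-M set are confined to two arbitrarily small discs, and the stable ones have arbitrarily small area. Density also fails near every invertible $2\times2$ matrix with positive entries and equal row sums.

The proofs rest on a criterion involving two periodic orbits and two connections between them. It shows that a given map and all of its neighbors are non-hyperbolic, although a perturbation may break both connections.
\end{abstract}

\section{Introduction}

Complex Quadratic Networks were introduced by R\u{a}dulescu and her collaborators as a model of how connectivity shapes collective dynamics~\cite{RP,RE}. A network of $m$ identical nodes with coupling matrix $A\in\mathbb{R}^{m\times m}$ follows the iteration
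\begin{equation}\label{cqn}
z_k(n+1)=\Big(\sum_{j=1}^m A_{kj}z_j(n)\Big)^2+c,\qquad c\in\C .
\end{equation}
Its equi-M set consists of the parameters $c$ for which the critical orbit, meaning the orbit of the origin, is bounded.

\subsection{Hyperbolicity in CQNs}

For the single map $f_c(x)=x^2+c$, convergence of the critical orbit to an attracting cycle forces the whole dynamics to be hyperbolic. Bifurcations occur only on the boundary of the Mandelbrot set $\Mand$, which is nowhere dense. Density of hyperbolicity is the assertion that every parameter in the interior of $\Mand$ is hyperbolic~\cite{Milnor}.

R\u{a}dulescu, Kaslik and Fikl~\cite{RKF} examined how much of this picture survives for two nodes. They described the parameters with an attracting fixed point and computed the regions of higher period numerically. They found that attractors can coexist and can miss the critical orbit. In their Discussion they raised, and left open, the question of disproving density of hyperbolicity for two or more nodes. The recent work~\cite{RPr} extends the fixed point analysis to three-node feed-forward networks.

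\subsection{Robust phenomena in coupled maps}

Synchronized chaotic maps often have periodic orbits with different numbers of unstable directions on the diagonal. This source of non-hyperbolicity is known as unstable dimension variability~\cite{LLWG,VG}, and it is our starting point. By itself it only concerns networks with an invariant diagonal, a property that an arbitrarily small change of weights destroys.

Robust non-hyperbolicity is known in larger spaces of holomorphic maps. Bianchi and Taflin~\cite{BT} found a family of quartic maps of $\mathbb{P}^2$ whose bifurcation locus has interior. Dujardin~\cite{Du} found open sets of bifurcations among all endomorphisms of $\mathbb{P}^m$ of any degree $\ge2$. Taflin~\cite{Ta} showed that such sets accumulate on every bifurcating product of two polynomials. He also constructed robust cycles between saddle and repelling sets; see~\cite{Bi} for automorphisms. These open sets are reached by perturbations designed for the purpose. The problem for CQNs is more constrained. The matrix is real and fixed, only $c$ varies, and we want to control all parameters of the equi-M set at once.

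We therefore prove a criterion, Theorem~\ref{criterion}, that applies to a full neighborhood of a \emph{given} map and to every line $A=\mathrm{const}$ in that neighborhood. Two ideas are borrowed. The reduction of a heterodimensional cycle to affine maps comes from real dynamics~\cite{BD2,LT}. Keeping an orbit in a bounded region by choosing among several branches is the principle behind blenders~\cite{BD1,Du,Ta}. We adapt the return times to the size of the perturbation, and use a non-real multiplier to control a backward orbit and its derivatives simultaneously.

Our main result is Theorem~\ref{main}: for every $m\ge3$, there is an open set of matrices for which every parameter of the equi-M set is non-hyperbolic and interior to the bifurcation locus. Theorem~\ref{twonodes} gives almost the same conclusion for $m=2$. Corollary~\ref{nondense} disproves density near a large class of networks with equal row sums, which includes one of the two main examples of~\cite{RKF}.

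Section~\ref{cycles} contains the definitions and the criterion. Section~\ref{networks} applies it to two families of networks, and Section~\ref{discussion} reviews the scope of the results. Two longer arguments are placed in the appendices.

\section{Cycles between saddles and repellers}\label{cycles}

Throughout, $m\ge2$ and $A$ is invertible. In the variable $u=Az$, system~\eqref{cqn} becomes
\[
F(u)=F_{A,c}(u)=A(u^2+c\one),
\]
where $\one=(1,\dots,1)^T$ and the square is taken in each coordinate. This map extends holomorphically to $\mathbb{P}^m$. We write $J^*\subset\C^m$ for the support of its equilibrium measure $\mathfrak m$.

\begin{defn}
The equi-M set $\M(A)$ is the set of $c$ for which the orbit of $0$ is bounded. The pseudo-bulb $\mathcal B^k(A)$ is the set of $c$ for which this orbit converges to an attracting cycle of period $k$.

A parameter $c$ is \emph{hyperbolic} if the non-wandering set of $F_{A,c}$ in $\C^m$ is hyperbolic. That is, along its complete orbits the tangent space splits invariantly into a uniformly contracted part $E^s$ and a uniformly expanded part $E^u$.

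The \emph{bifurcation locus} $\Bif(A)$ is the set of $c$ near which the sum of the Lyapunov exponents of $\mathfrak m$ is not a harmonic function of $c$. The other parameters are called \emph{stable}~\cite{BBD}.
\end{defn}

For one node these are the classical notions. Every Axiom A map is hyperbolic in this sense.

We use the following standard facts~\cite{DS,BBD}. The set $J^*$ is compact and completely invariant, and repelling periodic points are dense in it. The measure $\mathfrak m$ gives no mass to analytic hypersurfaces. Finally, $J^*$ depends lower semicontinuously on the map. Together with backward invariance, this shows that a repelling periodic point of $J^*$ stays in $J^*$ under small perturbations.

We call $z$ a \emph{regular preimage} of $q$ if $F^N(z)=q$ for some $N\ge0$ and $DF^N(z)$ is invertible.

\begin{lemma}\label{obstruction}
(a) Let $c$ be hyperbolic and let $q$ be a repelling periodic point. Then $\|DF^N(z)^{-1}\|$ is uniformly bounded over the regular preimages $z$ of $q$ that have a backward orbit converging to the cycle of $q$.

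(b) Let $c_0\notin\Bif(A)$. Then the continuations $z(c)$ of all regular preimages of repelling periodic points in $J^*$ extend to a common disc around $c_0$, where they form a bounded family of holomorphic maps.
\end{lemma}

\begin{proof}
(a) Since $F$ is open, the images of any neighborhood of $z$ cover a neighborhood of $q$, and later cover $z$. The same holds at each point of the complete orbit, so this orbit is non-wandering. No nonzero vector at $z$ is contracted under forward iteration. Hence $E^s=0$, and the bound follows from uniform expansion on $E^u$.

(b) By~\cite[Theorem 1.6 and Lemma 2.5]{BBD}, on a disc around $c_0$ there is a compact, forward invariant family of holomorphic maps $\gamma$ with $\gamma(c)\in J^*(F_{A,c})$. Every point of $J^*(F_{A,c_0})$ has the form $\gamma(c_0)$, and a member through a repelling periodic point is its continuation. Choose $\gamma$ through $z$. Its $N$-th image is the continuation of the periodic point, so $\gamma(c)=z(c)$ near $c_0$ by the inverse function theorem.
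\end{proof}

Consider a fixed point of some iterate $F^\ell$, where $\ell$ need not be minimal. An eigenvalue $\lambda\ne0$ of $DF^\ell$ at this point is its \emph{weak multiplier} if it is simple and all other eigenvalues have modulus greater than $\max\{1,|\lambda|\}$. Those other eigenvalues determine a local strong unstable hypersurface $H$, which depends holomorphically on the map.

\begin{defn}
Periodic points $p,q$ form an \emph{aligned cycle} if:
\begin{enumerate}
\item they have weak multipliers with $|\lambda_p|<1<|\lambda_q|$, which are not both real;
\item $H_p$ contains a regular preimage of $q$, at which the derivative of the corresponding iterate sends the tangent space of $H_p$ to that of $H_q$;
\item the same holds with $p$ and $q$ exchanged.
\end{enumerate}
With primes denoting derivatives in $c$, we put
\[
\theta=-\frac{\log|\lambda_p|}{\log|\lambda_q|}>0,\qquad
\kappa=-\frac{\lambda_p'}{\lambda_p}-\theta\,\frac{\lambda_q'}{\lambda_q}.
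\]
\end{defn}

In the rest of this section, $F_{A_0,c_0}$ has an aligned cycle and $(A,c)$ is close to $(A_0,c_0)$.

\subsection{Return maps near the cycle}

Let $g_p$ and $g_q$ be the local inverses of the return maps at $p$ and $q$. At either point, choose centered coordinates $(x,w)\in\C^{m-1}\times\C$, holomorphic in the parameters, with $H=\{w=0\}$. Dropping the subscripts, we have
\[
g(x,w)=\big(X(x,w),\ \lambda^{-1}w\,h(x,w)\big),\qquad h(0,0)=1.
\]
In a suitable norm, $|X(x,w)|\le\sigma|x|+C|w|$ with $\sigma<\min\{1,|\lambda|^{-1}\}$. Put $X_0=X(\cdot,0)$. After replacing $w$ by $w\prod_{i\ge0}h(X_0^i(x),0)$, we may assume that
\begin{equation}\label{normal}
h(x,0)\equiv1 .
\end{equation}

\begin{lemma}\label{passage}
There are constants $r,t_0,C>0$, independent of $n$ and of the parameters, with the following property. If $|x|\le r$ and $t=\max\{|w|,|\lambda^{-n}w|\}\le t_0$, then $(x_n,w_n)=g^n(x,w)$ is defined, and
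\[
|w_n-\lambda^{-n}w|\le Ct\,|\lambda^{-n}w|,\qquad |x_n|\le\sigma^n|x|+C|\lambda^{-n}w|.
\]
\end{lemma}

\begin{proof}
Let the chart contain $\{|x|\le2r,\ |w|\le2t_0\}$. Suppose that the iterates of index $i<j\le n$ lie in the chart and satisfy $|w_i|\le2|\lambda^{-i}w|$. Since $|\lambda|\ne1$, we have $\sum_{i<j}|w_i|=O(t)$. By~\eqref{normal},
\[
w_j=\lambda^{-j}w\prod_{i<j}\big(1+O(w_i)\big)=\lambda^{-j}w\,(1+O(t)).
\]
Also $|x_j|\le\sigma^j|x|+C\sum_{i<j}\sigma^{j-1-i}|w_i|$, and the last sum is $O(|\lambda^{-j}w|)$ because $\sigma|\lambda|<1$. For small $t_0$, this closes the induction.
\end{proof}

We decrease $t_0$ so that $Ct_0\le1/2$. The two connections of the cycle give inverse branches of iterates of $F$. The branch $T_1$ maps a neighborhood of $q$ into the chart at $p$, and $T_2$ maps a neighborhood of $p$ into the chart at $q$. By pulling back along $H_p$ and $H_q$, we arrange that $|x(T_i(0))|<r/4$. Write
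\begin{equation}\label{transition}
w\circ T_i(x,w)=\delta_i+\tau_iw+e_i(x)+O(|x|^2+|w|^2),
\end{equation}
where $e_i$ is linear. At $(A_0,c_0)$, the definition of an aligned cycle gives $\delta_i=0$, $e_i=0$ and $\tau_i\ne0$. At this parameter, let $x^*=x(T_1(0))$, and let $\lambda$ denote from now on a non-real one of $\lambda_p,\lambda_q$.

\begin{lemma}\label{rescale}
Let $(A_\nu,c_\nu)\to(A_0,c_0)$, with $\delta:=\delta_1(A_\nu,c_\nu)\ne0$. Along a subsequence, there are integers $n\asymp\log(1/|\delta|)$ and a constant $a\ne0$ with the following property. Set $w=\delta W$ in the chart at $p$, and $c=c_\nu+s/n$. For each fixed $j\in\mathbb Z$, some iterate of $F_{A_\nu,c}$ has an inverse branch
\begin{equation}\label{limit}
R_j(x,W;s)=\Big(x^*,\ \frac{\delta_1(A_\nu,c)}{\delta}+a\lambda^je^{\kappa s}W\Big)+o(1).
\end{equation}
As $\nu\to\infty$, the error and its first derivatives tend to zero, uniformly for $|x|\le r/2$ and bounded $W,s$.
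\end{lemma}

\begin{proof}
Evaluating at $(A_\nu,c_\nu)$, put
\[
t=\max\Big\{|\delta_2|,\ \frac1{\log(1/|\delta|)}\Big\}^{1/2}\longrightarrow0,
\]
and choose $n,k$ such that $|\lambda_p^{-n}\delta|\asymp t\asymp|\lambda_q^k\delta|$. Then $n\asymp\log(1/|\delta|)$, $k/n\to\theta$ and $1/n=O(t^2)$. For bounded $s$, replacing $c_\nu$ by $c$ changes $\lambda_p^n$ and $\lambda_q^k$ by bounded factors, and leaves $\delta_2=O(t^2)$. Along a subsequence,
\[
\tau_1\tau_2\lambda_p^{-n}\lambda_q^{-k}\longrightarrow ae^{\kappa s},\qquad a\ne0 .
\]

Let $R_0=T_1\circ g_q^k\circ T_2\circ g_p^n$. We follow the point $(x,\delta W)$, with $|x|\le r$, using Lemma~\ref{passage}, \eqref{transition} and $e_i\to0$:
\[
\begin{array}{lll}
\text{after } g_p^n: & x=O(t), & w=\lambda_p^{-n}\delta W+O(t^2);\\[2pt]
\text{after } T_2: & |x|<r, & w=\tau_2\lambda_p^{-n}\delta W+o(t);\\[2pt]
\text{after } g_q^k: & x=O(\delta), & w=\tau_2\lambda_p^{-n}\lambda_q^{-k}\delta W+o(\delta);\\[2pt]
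\text{after } T_1: & x=x^*+o(1), & w=\delta_1+\tau_1\tau_2\lambda_p^{-n}\lambda_q^{-k}\delta W+o(\delta).
\end{array}
\]
The third line uses $\sigma_q^k\asymp(\sigma_q|\lambda_q|)^k|\delta|/t=o(\delta)$, which holds because $1/t=O(\sqrt k)$. This proves~\eqref{limit} for $j=0$. For other $j$, replace $n$ by $n-j$ in the composition if $\lambda=\lambda_p$, and $k$ by $k-j$ otherwise. The error is holomorphic, so Cauchy's estimates give the statement about derivatives.
\end{proof}

\subsection{Robustness of non-hyperbolicity}

At $s=0$, the limit maps are $W\mapsto a\lambda^jW+1$. Since $\lambda$ is not real, every direction is within $\pi/3$ of the argument of one of $1,\lambda,\dots,\lambda^{L}$, for some $L$. Since also $|\lambda|\ne1$, there is $K>1$ with the following property. For every $Z\in\C$, every nonzero two-sided geometric progression of ratio $\lambda$ contains a number $\zeta$ with
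\begin{equation}\label{direction}
1\le|\zeta|\le K,\qquad \Re(\zeta\overline Z)\le-\tfrac12|\zeta||Z| .
\end{equation}

Fix $S_*\in\C$ and $0<\eta\le\frac1{6(|S_*|+3K)}$. A \emph{state} is a point $z=(x,W)$, together with a tangent vector $\xi=(Y,D)$, such that
\[
|x|\le r/2,\qquad |Y|\le|D|,\qquad \frac1{2K}\le|D|\le2,\qquad |S-S_*|\le3K,\quad\text{where } S=\frac WD .
\]

\begin{lemma}\label{steer}
In the setting of Lemma~\ref{rescale}, take $s=0$. There is a finite set $I\subset\mathbb Z$ such that, for large $\nu$, every state $(z,\xi)$ admits $j\in I$ for which $\big(R_j(z),(1+\eta)^{-1}DR_j\,\xi\big)$ is again a state.
\end{lemma}

\begin{proof}
Put $Z=S-S_*$, and choose $j$ so that $\zeta=1/(a\lambda^jD)$ satisfies~\eqref{direction}. The bounds on $D$ leave finitely many possible values of $j$. We have
\[
|Z+\zeta|^2\le|Z|^2-|Z||\zeta|+|\zeta|^2\le9K^2-|\zeta|(3K-|\zeta|)\le9K^2-2K,
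\]
so $|Z+\zeta|\le3K-\frac13$. By~\eqref{limit}, the new quantities are
\[
x^+=x^*+o(1),\quad Y^+=o(1),\quad D^+=\frac1{(1+\eta)\zeta}+o(1),\quad S^+=(1+\eta)(S+\zeta)+o(1),
\]
uniformly over all states. The choice of $\eta$ gives $|S^+-S_*|\le3K-\frac16+o(1)$. The other three conditions also hold for large $\nu$.
\end{proof}

\begin{thm}\label{criterion}
Suppose that $F_{A_0,c_0}$ has an aligned cycle $p,q$.
\begin{enumerate}
\item[(a)] For every $(A,c)$ close to $(A_0,c_0)$, the parameter $c$ is not hyperbolic for $A$.
\item[(b)] If moreover $q\in J^*$ and $\kappa\ne0$, then $c\in\Bif(A)$ for every $(A,c)$ close to $(A_0,c_0)$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Suppose that hyperbolic pairs $(A_\nu,c_\nu)$ converge to $(A_0,c_0)$. After passing to a subsequence, there are two cases. In each of them we fix a large $\nu$.

If $\delta_1=0$, let $z_i=g_p^i(T_1(q))\in H_p$. By~\eqref{normal}, $Dg_p^i$ multiplies the $w$-component of a tangent vector by $\lambda_p^{-i}$, which tends to infinity.

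If $\delta_1\ne0$, take $S_*=1$. The point $z_0=T_1(q)$ has $W=1$, so it forms a state with $\xi_0=(0,1)$. Lemma~\ref{steer} gives an infinite sequence of states $(z_i,\xi_i)$. The derivative of the inverse branch that takes $z_0$ to $z_i$ sends $\xi_0$ to $(1+\eta)^i\xi_i$, which again tends to infinity.

In both cases the $z_i$ are regular preimages of $q$ with unbounded inverse derivatives. Each $z_i$ has a backward orbit converging to the cycle of $q$. Indeed, a suitable map $T_2\circ g_p^n$ brings it into the region $|x|\le r$, $|w|\le t_0$ of the chart at $q$, where $g_q$ can be applied indefinitely. This contradicts Lemma~\ref{obstruction}(a).

Part (b) is proved in Appendix A, by following the same backward orbits as $c$ varies.
\end{proof}

\section{Hyperbolicity in the equi-M set}\label{networks}

We need three preliminary facts.

\begin{lemma}\label{usc}
If an open set contains $\M(A_0)$, it contains $\M(A)$ for all $A$ close to $A_0$. The sets $\M(A)$ are compact.
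\end{lemma}

\begin{proof}
Use the maximum norm, and put $\gamma=\|A^{-1}\|^{-2}$. By~\eqref{cqn}, $\|z(n+1)\|\ge\gamma\|z(n)\|^2-|c|$. Hence the critical orbit is bounded exactly when $\gamma\|z(n)\|^2-|c|\le\|z(n)\|$ for all $n$. These conditions are closed in $(A,c)$, and the one for $n=1$ gives $|c|\le2/\gamma$.
\end{proof}

\begin{lemma}\label{preimages}
If $c\ne-2$, the regular preimages of any repelling periodic point $q$ of $f_c$ are dense in the Julia set of $f_c$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of these preimages, and let $P$ be the forward orbit of $c$. If some point of $\Sigma$ is not in $P$, then all of its iterated preimages belong to $\Sigma$, and they are dense in the Julia set.

Otherwise $q\in\Sigma\subset P$, so $P$ and $\Sigma$ are finite. Counting points in the inclusion $f_c^{-1}(\Sigma)\setminus\{0\}\subset\Sigma$ gives $c\in\Sigma$ and $|\Sigma|\le2$. But $\Sigma$ contains the cycle of $q$ and its negative, which are disjoint. So $q$ is fixed and $c=q-q^2=\pm q$. Since $q\ne0$, this forces $c=-2$.
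\end{proof}

\begin{lemma}\label{triangular}
If $A$ is lower triangular, every repelling periodic point of $F_{A,c}$ lies in $J^*$.
\end{lemma}

For $m=2$ this is due to Jonsson~\cite{Jo}. Appendix B gives the argument for all $m$.

\subsection{Example 1: Networks with nearly equal row sums}

Replacing $A$ by $A/\omega$ and $c$ by $\omega^2c$ gives a conjugate system, so a nonzero common row sum can be taken equal to $1$. Then
\begin{equation}\label{diagonal}
F(x\one)=f_c(x)\one,\qquad DF(x\one)=2xA .
\end{equation}
A cycle of $f_c$ with period $\ell$ and multiplier $\mu$ therefore gives a cycle of $F$ with derivative $\mu A^\ell$. This determines the pseudo-bulbs of all periods.

\begin{prop}\label{bulbs}
Let $A$ have unit row sums and spectral radius $r_A$. Then $\M(A)=\Mand$, and $\mathcal B^k(A)$ is the set of $c$ for which $f_c$ has a cycle of period $k$ with $|\mu|<r_A^{-k}$.
\end{prop}

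If $r_A>1$, the pseudo-bulbs thus miss an open annulus in every hyperbolic component of $\Mand$. If $r_A=1$, they are exactly the classical hyperbolic components. We now show that the network can be non-hyperbolic even there.

\begin{defn}
An invertible matrix with unit row sums is \emph{admissible} if it has a simple eigenvalue $\rho\ne1$ of smaller modulus than all its other eigenvalues. Then $\rho$ is real and $0<|\rho|<1$.

The \emph{exponent} of a cycle of $f_c$ is $\chi=\frac1\ell\log|\mu|$. We write $U_\rho$ for the open set of $c\notin(-\infty,-2]$ for which $f_c$ has two repelling cycles with
\[
\chi_1<\log(1/|\rho|)<\chi_2 .
\]
\end{defn}

For $m=2$ we have $\rho=\det A$, so admissibility means $0<|\det A|<1$. This holds for every invertible matrix with positive entries and unit row sums.

\begin{lemma}\label{hascycle}
If $A$ is admissible and $c\in U_\rho$, then $F_{A,c}$ has an aligned cycle on the diagonal.
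\end{lemma}

\begin{proof}
Eremenko and van Strien~\cite{ES} proved that if all repelling multipliers of a polynomial are real, its Julia set lies in a circle or a line. For $f_c$, this happens only when $c=0$ or $c\le-2$. All repelling cycles of $f_0$ have the same exponent, so $0\notin U_\rho$. Hence, besides the two given cycles with multipliers $\mu_1,\mu_2$, we can choose a repelling cycle with non-real multiplier $\mu_3$.

By Lemma~\ref{preimages}, there are inverse branches leading from each of these three cycles into a linearization domain of the next one. Compose them with $n_i$ backward turns around the $i$-th cycle. When all $n_i$ are large, the composition contracts a small disc into itself. Its fixed point is a periodic point of $f_c$. Computing in the linearizing coordinates, we find that its multiplier is
\[
\mu_1^{n_1}\mu_2^{n_2}\mu_3^{n_3}(C+o(1)),\qquad C\ne0 .
\]
Let $n_1/n_2$ converge to a suitable limit, and let $n_3$ grow slowly. The exponent then tends to any prescribed number in $(\chi_1,\chi_2)$. Increasing $n_3$ by one multiplies the multiplier by $\mu_3+o(1)$, so we can also make the multiplier non-real.

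Let $\rho_2\in(|\rho|,1]$ be the smallest modulus of the other eigenvalues of $A$. By the above, there is a periodic point $p$ on the diagonal with non-real multiplier and with $\log(1/\rho_2)<\chi<\log(1/|\rho|)$. Take $q$ on the cycle of exponent $\chi_2$. By~\eqref{diagonal}, both points have weak multipliers of the form $\rho^\ell\mu$. They satisfy $|\lambda_p|<1<|\lambda_q|$, and $\lambda_p$ is not real.

Let $E$ be the $A$-invariant hyperplane complementary to the eigenvector of $\rho$. It is invariant under $DF$ along the diagonal. Under $g_p^n$, nearby diagonal points and vectors of $E$ based at them decay exponentially, and they are $o(|\lambda_p|^{-n})$. The same holds at $q$, with $\lambda_q$ in place of $\lambda_p$. By Lemma~\ref{passage} and~\eqref{normal}, $H_p$ and $H_q$ therefore contain the local diagonal and are tangent to $E$ along it. Lemma~\ref{preimages} now supplies both connections.
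\end{proof}

\begin{thm}\label{rowsum}
Let $A_0$ be admissible.
\begin{enumerate}
\item[(a)] If $Q\subset U_\rho$ is compact, then $Q$ contains no hyperbolic parameter for any $A$ close enough to $A_0$.
\item[(b)] If $A_0$ is also lower triangular, then $U_\rho$ has an open subset of full area, each compact subset of which lies in $\Bif(A)$ for all $A$ close enough to $A_0$.
\end{enumerate}
The matrix $A$ need not have equal row sums or be triangular.
\end{thm}

\begin{proof}
Part (a) follows from Lemma~\ref{hascycle}, Theorem~\ref{criterion}(a) and compactness.

For (b), note that an aligned cycle on the diagonal persists when $c$ varies in a small disc and $A_0$ is fixed. On this disc, $\kappa=2\log|\lambda_q|\,\partial\theta/\partial c$ is real analytic. If it vanished identically, we would have $\log|\lambda_p|+\theta\log|\lambda_q|=0$ with $\theta>0$ constant. The multipliers are algebraic functions of $c$, so this identity would continue along a path to $c=\infty$. That is impossible, because all multipliers of $f_c$ tend to infinity with $c$. Thus $\kappa\ne0$ on an open set of full area. On this set, Lemma~\ref{triangular} and Theorem~\ref{criterion}(b) apply.
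\end{proof}

It remains to locate $U_\rho$. The fixed points of $f_c$ have multipliers $1\pm\sqrt{1-4c}$, and its cycle of period two has multiplier $4(c+1)$.

\begin{lemma}\label{locate}
The set $U_\rho$ is nonempty for all $0<|\rho|<1$. It meets a hyperbolic component of $\Mand$ when $|\rho|>1/4$. It contains $\Mand\setminus\{0,-2\}$ when $|\rho|=1/2$.
\end{lemma}

\begin{proof}
For $|\rho|\ge1/2$, take $c$ slightly less than $1/4$, and use the repelling fixed point and the cycle of period two. For $1/4<|\rho|<1/2$, take a hyperbolic $c\in\Mand$ close to $-2$, where the fixed point multipliers are close to $-2$ and $4$. For $|\rho|\le1/4$, take a non-real $c$ whose fixed point multipliers are close to $1\pm1/|\rho|$.

Now let $c\in\Mand\setminus\{0,-2\}$. If $|c+1|>1$, the cycle of period two has $\chi>\log2$. Otherwise $\Re c<0$, so $\Re\sqrt{1-4c}>1$ and a fixed point has $\chi>\log2$.

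For the other inequality we use a theorem of Zdunik~\cite{Zd}, in the form given in~\cite{Pr}. A connected polynomial Julia set that is neither a circle nor a segment contains an expanding repeller of Hausdorff dimension greater than $1$. By Bowen's formula, the sum of $|(f_c^n)'(x)|^{-1}$ over the fixed points of $f_c^n$ in this repeller is unbounded in $n$. The sum has at most $2^n$ terms. So for some $n$ one term exceeds $2^{-n}$, which gives a repelling cycle with $\chi<\log2$.
\end{proof}

Convergence of the critical orbit to an attracting cycle is an open condition on $(A,c)$. Hence Proposition~\ref{bulbs}, Theorem~\ref{rowsum} and Lemma~\ref{locate} give the following.

\begin{corol}\label{nondense}
Density of hyperbolicity fails for every matrix $A$ close enough to an admissible matrix $A_0$. If $|\rho|>1/4$ and $r_{A_0}=1$, then some pseudo-bulb of $A$ contains a disc of non-hyperbolic parameters.
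\end{corol}

\noindent\textbf{Note:} The matrix $\left[\begin{smallmatrix}0.4&0.4\\1&-0.2\end{smallmatrix}\right]$ from Example 2(b) of~\cite{RKF} has $\omega=4/5$ and $\rho=-3/4$. The multiplier formulas give $(2/9,1/4)\subset U_\rho$. For this network, the interval $25/72<c<25/64$ lies in the period one pseudo-bulb and ends at the main cusp. Each of its points is robustly non-hyperbolic.

\begin{thm}\label{twonodes}
Let $A_0=\left[\begin{smallmatrix}1&0\\1/2&1/2\end{smallmatrix}\right]$ and $\eps>0$. For every real matrix $A$ close enough to $A_0$:
\begin{enumerate}
\item[(a)] every hyperbolic parameter in $\M(A)$ is within $\eps$ of $0$ or of $-2$;
\item[(b)] $\M(A)\setminus\Bif(A)$ has area less than $\eps$, while $\M(A)$ contains the disc $|c|\le1/5$.
\end{enumerate}
Part (a) holds for every admissible $A_0$ with $|\rho|=1/2$, with any number of nodes.
\end{thm}

\begin{proof}
By Lemma~\ref{locate}, $\Mand$ is covered by two arbitrarily small open discs around $0$ and $-2$, together with the interior of a compact set $Q\subset U_\rho$. By Lemma~\ref{usc}, the same three sets cover $\M(A)$. Theorem~\ref{rowsum}(a) now gives (a). For the area bound, apply Theorem~\ref{rowsum}(b) to a compact subset of $Q$ of almost full area. Finally, if $|c|\le1/5$ and $\|A\|^2\le6/5$, then~\eqref{cqn} preserves the ball $\|z\|\le1/2$.
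\end{proof}

\subsection{Example 2: Networks with no hyperbolic parameter in the equi-M set}

A third node removes the exceptional parameters. We use it to create an invariant plane, far from the critical orbit, on which the other two nodes see a parameter that stays in $U_\rho$. For small $\eps>0$, let
\[
A_0=\begin{bmatrix}\eps&0&0\\ 6/5&1&0\\ 6/5&1-\rho&\rho\end{bmatrix},\qquad
\Gamma=\frac6{5\eps^2},\qquad \rho=\frac1{\sqrt{4\Gamma+2}} .
\]
With $y=\eps u_1$, one step of the iteration reads
\begin{equation}\label{three}
\begin{cases}
y^+=y^2+\eps^2c,\\
u_2^+=u_2^2+c+\Gamma y^+,\\
u_3^+=(1-\rho)u_2^2+\rho u_3^2+c+\Gamma y^+ .
\end{cases}
\end{equation}

\begin{lemma}\label{small}
For small $\eps$, the set $\M(A_0)$ lies in the disc $|c|<2$.
\end{lemma}

\begin{proof}
A bounded sequence with $|v_{n+1}-v_n^2|\le B$ for all $n$ satisfies $|v_n|^2-|v_n|\le B$, since otherwise it increases to infinity in modulus. We apply this to $u_2$, whose first iterate is $11c/5$.

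Let $c\in\M(A_0)$. Then $\eps^2c\in\Mand$, so $|\eps^2c|\le2$ and $|y(n)|\le2$. We may take $B=O(\eps^{-2})$, which gives $|c|=O(\eps^{-1})$. Thus $|\eps^2c|\le1/4$ for small $\eps$, and induction gives $|y(n)|\le2\eps^2|c|$. We may now take $B=17|c|/5$, which gives $|c|\le140/121$.
\end{proof}

\begin{lemma}\label{allc}
For small $\eps$ and every $|c|\le2$, the map $F_{A_0,c}$ has an aligned cycle with $q\in J^*$ and $\kappa\ne0$.
\end{lemma}

\begin{proof}
The first equation of~\eqref{three} has the fixed point
\[
y^*=\tfrac12\big(1+\sqrt{1-4\eps^2c}\big)=1-\eps^2c+O(\eps^4).
\]
The line $\{y=y^*,\ u_2=u_3\}$ is invariant, and the map on it is $f_{\hat c}$, where
\[
\hat c=c+\Gamma y^*=\Gamma-\frac c5+O(\eps^2).
\]
For small $\eps$ we have $|\hat c-\Gamma|<1/2$ and $d\hat c/dc\ne0$.

The two fixed point multipliers of $f_{\hat c}$ are large and non-real, and their product is $4\hat c$. Let $p$ be a fixed point whose multiplier $\mu$ satisfies $|\mu|^2\le4|\hat c|$, and let $q$ have period two. Since $u_2^+-u_3^+=\rho(u_2^2-u_3^2)$, the eigenvalues of the return maps are
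\[
2y^*,\ \ \mu,\ \ \lambda_p=\rho\mu\quad\text{at } p,\qquad\qquad
(2y^*)^2,\ \ 4(\hat c+1),\ \ \lambda_q=4\rho^2(\hat c+1)\quad\text{at } q .
\]
From $4|\hat c|<4\Gamma+2<4|\hat c+1|<4\Gamma+6$, we get $|\lambda_p|<1<|\lambda_q|<2$. So $\lambda_p$ and $\lambda_q$ are weak multipliers, and $\lambda_p$ is not real.

Both $H_p$ and $H_q$ are open pieces of the invariant plane $u_2=u_3$. On the invariant line, $DF$ is invertible away from the critical point of $f_{\hat c}$. Lemma~\ref{preimages} therefore gives both connections, and Lemma~\ref{triangular} gives $q\in J^*$.

Finally, the logarithmic derivatives of $\lambda_p$ and $\lambda_q$ with respect to $\hat c$ are
\[
\frac2{4\hat c-\mu}\sim\frac1{2\Gamma}\qquad\text{and}\qquad\frac1{\hat c+1}\sim\frac1\Gamma .
\]
Both have positive real part. Since $\theta>0$ and $d\hat c/dc\ne0$, it follows that $\kappa\ne0$.
\end{proof}

\begin{thm}\label{main}
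For every $m\ge3$, there is a nonempty open set of real $m\times m$ matrices $A$, containing matrices with all entries positive, such that $\M(A)$ contains no hyperbolic parameter and is contained in the interior of $\Bif(A)$.
\end{thm}

\begin{proof}
Fix a small $\eps$. If $m>3$, enlarge $A_0$ by $m-3$ uncoupled nodes of self-weight $\eps$. They follow the first equation of~\eqref{three}, so $\M(A_0)$ does not change. Lemma~\ref{allc} remains valid when these nodes are also placed at $y^*$.

Apply Theorem~\ref{criterion} at each point of the compact disc $|c|\le2$. For all $A$ close to $A_0$, this disc contains no hyperbolic parameter and lies in $\Bif(A)$. By Lemmas~\ref{usc} and~\ref{small}, its interior contains $\M(A)$. The entries of $A_0$ are nonnegative, so every neighborhood of $A_0$ contains positive matrices.
\end{proof}

\section{Discussion}\label{discussion}

These results answer the question of~\cite{RKF} for every network size. They also sharpen the conclusion of that paper that the critical orbit carries only partial information. For any network, small values of $c$ belong to the period one pseudo-bulb, so the equi-M sets of Theorem~\ref{main} have interior points at which the critical orbit settles to equilibrium. Even these parameters are neither hyperbolic nor stable. The orbits responsible are backward orbits of a repelling cycle, which a computation of the critical orbit does not detect.

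Theorem~\ref{criterion} uses the form of the network only through holomorphic dependence on parameters. Its proof applies without change to other holomorphic families of polynomial maps that extend to $\mathbb P^m$.

Several questions remain open. We do not estimate the size of the neighborhoods, and we do not decide whether density fails for every truly coupled invertible matrix. For two nodes, we do not know whether some other open set of matrices avoids the exceptional discs of Theorem~\ref{twonodes}. Finally, Proposition~\ref{bulbs} shows that pseudo-bulbs need not be dense in the interior of the equi-M set, but we have not shown that this second kind of failure survives a change of row sums.

\section*{Appendix A}

We prove Theorem~\ref{criterion}(b). Since $q\in J^*$ and $\mathfrak m(H_q)=0$, the chart at $q$ contains a repelling periodic point $\tilde q\in J^*$ with $|x|<r/2$ and $0<|w|<t_0/2$. These properties persist for nearby parameters.

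Suppose that $(A_\nu,c_\nu)\to(A_0,c_0)$ with $c_\nu\notin\Bif(A_\nu)$. Stability is an open condition on $c$. After moving $c_\nu$ slightly and passing to a subsequence, we are in one of two cases.

\begin{description}
\item[Case I: $\delta_1(A_\nu,\cdot)\equiv0$.]
Fix a large $\nu$, so that $e_1$ is small and $\kappa\ne0$ near $(A_\nu,c_\nu)$. For each large $k$, choose $n$ so that $\Lambda=\lambda_p^{-n}\lambda_q^{-k}$ has modulus between two small fixed positive constants at $c_\nu$.

By Lemma~\ref{passage} and~\eqref{transition}, the regular preimage $g_p^n\circ T_1\circ g_q^k(\tilde q)$ satisfies $|w|\asymp|\Lambda(c)|$. This holds with uniform constants for $c$ near $c_\nu$, as long as $|\Lambda(c)|\le|\Lambda(c_\nu)|$. As $k\to\infty$, we have $\Lambda'/\Lambda=n(\kappa+o(1))$ within distance $O(1/n)$ of $c_\nu$. Hence $|\Lambda|$ decreases by any prescribed factor along a segment of length $O(1/n)$. Along that segment, $w$ changes by a definite amount. These preimages are therefore not equicontinuous in $c$, contrary to Lemma~\ref{obstruction}(b).

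\item[Case II: $\delta=\delta_1(A_\nu,c_\nu)\ne0$.]
We use the coordinates of Lemma~\ref{rescale}. A dot denotes the derivative in $s$ at $s=0$. Put $\beta=\dot\delta_1/\delta$. This number need not be bounded as $\nu\to\infty$.

\emph{The starting point.} Choose $k'$ so that $|\lambda_q^{-k'}/\delta|$ lies between two large fixed constants, and let $z_0=T_1\circ g_q^{k'}(\tilde q)$. Since $k'=O(n)$, Lemma~\ref{passage} and~\eqref{transition} give
\[
z_0(s)=\Big(x^*+o(1),\ \frac{\delta_1(A_\nu,c)}\delta+b_\nu(s)\Big).
\]
Here the functions $b_\nu$ are holomorphic and uniformly bounded for $|s|\le1$. If the fixed constants are large enough, then $|b_\nu(0)|\ge3K+2$. Pass to a subsequence with $b_\nu(0)\to b$, and set $S_*=1+b$, so that $|S_*|\ge3K+1$.

For large $\nu$, the point $z_0$ and the vector $\xi_0=(0,1)$ form a state. Fix a small $\eta$. Lemma~\ref{steer} gives states $(z_i,\xi_i)$ for all $i\ge0$, and each $z_i$ is a regular preimage of $\tilde q$. We show that the velocities $\dot z_i$ are unbounded.

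\emph{The velocities.} All errors below are uniform in $i$ as $\nu\to\infty$. If $z_{i+1}=R_j(z_i)$, differentiating~\eqref{limit} gives
\[
\dot z_{i+1}=DR_j\,\dot z_i+(0,\ \beta+\kappa a\lambda^jW_i)+o(1).
\]
Put $v_i=\dot z_i-\beta\,(0,W_i)$. By~\eqref{limit},
\[
W_{i+1}=a\lambda^jW_i+1+o(1),\qquad DR_j(0,W_i)=(0,a\lambda^jW_i)+o(1)=S_i\,DR_j\,\xi_i+o(1).
\]
It follows that
\[
v_{i+1}=DR_j\,(v_i+\kappa S_i\xi_i)+o(1+|\beta|).
\]
Write $v_i=\alpha_i\xi_i+(y_i,0)$. The bounds in the definition of a state make this decomposition uniformly bounded. Initially,
\[
y_0=o(1),\qquad \alpha_0=-\beta\,b_\nu(0)+\dot b_\nu ,
\]
where $\dot b_\nu$ is bounded. Since $DR_j(y_i,0)=o(|y_i|)$, we obtain
\[
v_{i+1}=(1+\eta)(\alpha_i+\kappa S_i)\,\xi_{i+1}+o(1+|\beta|+|y_i|).
\]
By induction $|y_i|\le1+|\beta|$, and so $\alpha_{i+1}=(1+\eta)(\alpha_i+\kappa S_i)+o(1+|\beta|)$. Summing this recursion gives
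\begin{equation}\label{sum}
\lim_{i\to\infty}\frac{\alpha_i}{(1+\eta)^i}=\alpha_0+\kappa\sum_{i\ge0}\frac{S_i}{(1+\eta)^i}+o(1+|\beta|).
\end{equation}

All $S_i$ lie in the disc $|S-S_*|\le3K$, which is convex and has distance at least $1$ from the origin. Hence the modulus of the series lies between $1/\eta$ and $2(|S_*|+3K)/\eta$.

If $|\beta|\to\infty$ along a subsequence, the term $\alpha_0$ dominates in~\eqref{sum}, because $b\ne0$. If $\beta$ stays bounded, then $\alpha_0$ is bounded independently of $\eta$, and we choose $\eta$ so small that the series dominates. This is possible because $\kappa\ne0$. In either case, the limit~\eqref{sum} is nonzero for some large $\nu$. For this $\nu$, the velocities $\dot z_i$ are unbounded. By Cauchy's estimates, this contradicts Lemma~\ref{obstruction}(b). \qed
\end{description}

\section*{Appendix B}

We prove Lemma~\ref{triangular} by induction on $m$, the case $m=1$ being classical. Write
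\[
F(v,y)=(\tilde F(v),P_v(y)),\qquad v\in\C^{m-1},
\]
where $P_v(y)$ equals $A_{mm}y^2$ plus a polynomial in $v$. Let $\tilde{\mathfrak m}$ be the equilibrium measure of $\tilde F$, and let $P_v^n(y)$ be the last coordinate of $F^n(v,y)$.

The product of $\tilde{\mathfrak m}$ with normalized arc length on $|y|=1$ gives no mass to proper algebraic sets. Its normalized pullbacks under $F^n$ therefore converge to $\mathfrak m$~\cite{DS}. These pullbacks are
\[
\int dd^c_y\big(2^{-n}\log^+|P_v^n(y)|\big)\,d\tilde{\mathfrak m}(v).
\]
For $v\in J^*(\tilde F)$, the function $\log^+|P_v(y)|-2\log^+|y|$ is uniformly bounded. So the potentials converge uniformly on $J^*(\tilde F)\times\C$ to a continuous function $G(v,y)$. Hence
\[
\mathfrak m=\int dd_y^cG(v,\cdot)\,d\tilde{\mathfrak m}(v),
\]
and the fiber measures depend continuously on $v$. It follows that $J^*(F)$ contains the support of the fiber measure over every $v\in J^*(\tilde F)$.

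Let $(v,y)$ be a repelling periodic point of period $\ell$. By induction, $v\in J^*(\tilde F)$. The function $G(v,\cdot)$ is the Green function of the polynomial $P_v^\ell$, so the support of the fiber measure is the Julia set of this polynomial. That set contains the repelling fixed point $y$. \qed

\begin{thebibliography}{99}

\bibitem{BBD} F. Berteloot, F. Bianchi and C. Dupont. Dynamical stability and Lyapunov exponents for holomorphic endomorphisms of $\mathbb P^k$. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 51, 2018. arXiv:1403.7603.

\bibitem{BT} F. Bianchi and J. Taflin. Bifurcations in the elementary Desboves family. \emph{Proc. Amer. Math. Soc.} 145, 2017.

\bibitem{Bi} S. Biebler. Robust complex heterodimensional cycles. arXiv:2501.07950.

\bibitem{BD1} C. Bonatti and L. J. D\'iaz. Persistent nonhyperbolic transitive diffeomorphisms. \emph{Ann. of Math.} 143, 1996.

\bibitem{BD2} C. Bonatti and L. J. D\'iaz. Robust heterodimensional cycles and $C^1$-generic dynamics. \emph{J. Inst. Math. Jussieu} 7, 2008.

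\bibitem{DS} T.-C. Dinh and N. Sibony. Dynamics in several complex variables: endomorphisms of projective spaces and polynomial-like mappings. In \emph{Lecture Notes in Math.} 1998. Springer, 2010.

\bibitem{Du} R. Dujardin. Non-density of stability for holomorphic mappings on $\mathbb P^k$. \emph{J. \'Ec. polytech. Math.} 4, 2017.

\bibitem{ES} A. Eremenko and S. van Strien. Rational maps with real multipliers. \emph{Trans. Amer. Math. Soc.} 363, 2011.

\bibitem{Jo} M. Jonsson. Dynamics of polynomial skew products on $\C^2$. \emph{Math. Ann.} 314, 1999.

\bibitem{LLWG} Y.-C. Lai, D. Lerner, K. Williams and C. Grebogi. Unstable dimension variability in coupled chaotic systems. \emph{Phys. Rev. E} 60:5445, 1999.

\bibitem{LT} D. Li and D. Turaev. Persistence of heterodimensional cycles. \emph{Invent. Math.} 236, 2024.

\bibitem{Milnor} J. Milnor. \emph{Dynamics in One Complex Variable}. Third edition, Princeton University Press, 2006.

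\bibitem{Pr} F. Przytycki. On the hyperbolic Hausdorff dimension of the boundary of a basin of attraction for a holomorphic map and of quasirepellers. \emph{Bull. Pol. Acad. Sci. Math.} 54, 2006.

\bibitem{RE} A. R\u{a}dulescu and S. Evans. Asymptotic sets in networks of coupled quadratic nodes. \emph{J. Complex Netw.} 7, 2019.

\bibitem{RKF} A. R\u{a}dulescu, E. Kaslik and A. Fikl. Asymptotic dynamics in systems of two coupled quadratic maps. arXiv:2303.09329.

\bibitem{RP} A. R\u{a}dulescu and A. Pignatelli. Real and complex behavior for networks of coupled logistic maps. \emph{Nonlinear Dyn.} 87, 2017.

\bibitem{RPr} A. R\u{a}dulescu and A. Preston. Effects of negative connections in a family of three-dimensional Complex Quadratic Networks. arXiv:2612.48644.

\bibitem{Ta} J. Taflin. Blenders near polynomial product maps of $\C^2$. \emph{J. Eur. Math. Soc.} 23, 2021.

\bibitem{VG} R. L. Viana and C. Grebogi. Unstable dimension variability and synchronization of chaotic systems. \emph{Phys. Rev. E} 62:462, 2000.

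\bibitem{Zd} A. Zdunik. Parabolic orbifolds and the dimension of the maximal measure for rational maps. \emph{Invent. Math.} 99, 1990.

\end{thebibliography}

\end{document}
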